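# Dynamic compressed index with optimal search time and near-logarithmic updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a changing text of length $N\le M$ and substring complexity $\delta$ over an alphabet of size $\sigma$. We prove two results.

(1) There is a Las Vegas self-index of expected size $O(\delta\log(2+\frac{N\log\sigma}{\delta\log N})+\log M)$ words that finds all $occ$ occurrences of a pattern $P$ in expected $O(|P|+(occ+1)\frac{\log M}{\log\log M})$ time. It inserts a letter, or deletes, copies or moves a substring of any length, in expected amortized $O(\log^{1+\varepsilon}M)$ time, for any constant $\varepsilon>0$.

(2) For these operations and polynomial alphabets, the time bounds are tight regardless of space. Polylogarithmic updates force $\Omega(\log M/\log\log M)$ time per occurrence, and attaining that bound forces update time $\log^{1+\Omega(1)}M$.

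## 1 Introduction

### 1.1 Dynamic compressed index

A dynamic compressed index stores a text $T$ in compressed form, accepts edits, and lists the starting positions of a query pattern. Nishimoto, I, Inenaga, Bannai and Takeda [14] built such an index from signature encodings. It takes $w=O(z\log N\log^*M)$ words, where $z$ is the number of LZ77 factors of $T$.

The best bounds known to us are those of Nishimoto and Tabei [15]. Their index has expected size $O(\Delta)$, where
$$\Delta=\delta\log\Big(2+\frac{N\log\sigma}{\delta\log N}\Big)$$
and $\delta\le z$ is the substring complexity. This space is optimal in terms of $N$, $\sigma$ and $\delta$ [11]. However, a one-letter edit costs $O(\log^3N)$ time, and a search has an additive term $\log|P|\log^2N$.

Our main result keeps the optimal space and improves both time bounds.

**Theorem 1.** *Let $\varepsilon>0$ be a constant and let $M$ bound the length of the text. There is a Las Vegas self-index of expected size $O(\Delta+\log M)$ words that supports*

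- *searching for a pattern $P$ in expected $O\big(|P|+(occ+1)\frac{\log M}{\log\log M}\big)$ time, and*
- *inserting a letter, and deleting, copying or moving a substring of any length, in expected amortized $O(\log^{1+\varepsilon}M)$ time.*

For the operations considered in [14, 15], the parameter $M$ disappears.

**Corollary 1.** *If $\sigma\le N^{O(1)}$, there is an index of expected size $O(\Delta)$ with the search and update times in the last row of the table below.*

In the table, $m=|P|$, $y$ is the length of the inserted or deleted substring, and $f_{\mathcal A}$ is the cost of a deterministic dictionary operation.

| Index | Space | Search | Amortized update |
|---|---|---|---|
| [14], deterministic | $O(z\log N\log^*M)$ | $O(mf_{\mathcal A}+\log w\log m\log^*M\,(\log N+\log m\log^*M)+occ\log N)$ | $O((y+\log N\log^*M)\log w\log N\log^*M)$ |
| [15], expected | $O(\Delta)$ | $O(m+\log m\log^2N+occ\frac{\log N}{\log\log N})$ | $O(y\log^2N+\log^3N)$ |
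| Corollary 1, expected | $O(\Delta)$ | $O(m+(occ+1)\frac{\log N}{\log\log N})$ | $O(y\log^{1+\varepsilon}N)$ |

**Related work.** Uncompressed indexes with polylogarithmic updates are due to Sahinalp and Vishkin [17], Alstrup et al. [1] and Gawrychowski et al. [9]. The last of these has update time $O(\log^2N)$. It also has a variant with near-logarithmic updates, in which the pattern length is multiplied by a superlogarithmic factor. To our knowledge, the update time of Theorem 1 is new even without compression if the search time must be linear in $|P|$.

An edit changes about $\log N$ grammar symbols, and the indexes [14, 15] spend at least logarithmic time on each. We avoid this by keeping one small index for each pattern length scale. At scale $2^k$ a search may spend $2^{\Theta(k)}$ time, which lets an update spend only about $(\log M)/k$. These costs form a harmonic sum.

We use several known ideas.

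- Searching around anchors by two-dimensional range reporting appears in [1, 6, 9, 14].
- Our anchors are a kind of synchronizing set, and periodic strings are sorted by sign and length as in Kempa and Kociumaka [10].
- Long gaps are frozen as in restricted recompression [12], and the counting in Lemma 7 follows [11].
- Inserting a string into a sorted list by a predecessor search among shorter strings is due to Kopelowitz [13].
- Our range structure uses a dynamic form of the skip pointers of Chan et al. [5], in the spirit of Blelloch [4].
- Caching ancestors to report an occurrence in sublogarithmic time is from [15].

### 1.2 Lower bounds

**Theorem 2.** *Let $\gamma>0$ be a constant and $1\le\kappa\le M^{1-\gamma}$. Consider a Las Vegas index of any size, over an alphabet of size $M$, that supports the updates of Theorem 1 in expected amortized time $t_u\le\log^{O(1)}M$. If every search for a single letter with $\kappa$ occurrences takes expected time at most $\kappa t_q$, then*
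$$t_q\log(2+t_u/t_q)=\Omega(\log M).$$

Hence $t_q=\Omega(\log M/\log\log M)$, even when there are polynomially many occurrences. Moreover, $t_q=O(\log M/\log\log M)$ implies $t_u=\log^{1+\Omega(1)}M$. The term $|P|$ is needed to read the pattern. So the search time of Theorem 1 is optimal, and its update exponent $1+\varepsilon$ cannot be replaced by $1+o(1)$.

Theorem 2 concerns occurrences reported as integer positions, not as pointers into the text. It uses long deletions, so it does not show that Corollary 1 is optimal. We leave open whether Theorem 1 can be made deterministic or worst-case, and whether a long new string can be inserted faster than letter by letter.

## 2 Preliminaries

### 2.1 Strings

The alphabet is $\{1,\dots,\sigma\}$ with $2\le\sigma\le M^{O(1)}$. We add letters $\bot<\#<1$ and $\top>\sigma$. The text is identified with the bi-infinite string that has $T$ at positions $1,\dots,N$ and $\#$ elsewhere. We write $X[i..j)$ for $X[i]\cdots X[j-1]$. If $T$ has $d_\ell$ distinct substrings of length $\ell$, then $\delta=\max_\ell d_\ell/\ell$.

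The periodicity lemma of Fine and Wilf has the following consequences.

**Fact 1.** *Let $Y$ be bi-infinite with shortest period $\pi$. Every period $d$ of a substring of $Y$ of length at least $d+\pi$ is a multiple of $\pi$. In particular, a substring of length $2\pi$ or more determines $Y$. Two strings with periods at most $\tau$ that overlap in $2\tau$ positions have the same periodic extension.*

### 2.2 Model and basic data structures

We work on a word RAM with $\Theta(\log M)$-bit words. As in [15], the operations are chosen independently of the random bits. We assume that $M$ is large and $\varepsilon\le 1/4$, and put $t=\lceil\log^{\varepsilon/2}M\rceil$. The symbol $\Lambda$ stands for $(\log\log M)^{O(1)}$.

We use three linear-space tools:

- hash tables with $O(1)$ worst-case lookups and $O(1)$ expected amortized updates [8];
- predecessor search on $O(\log M)$-bit integers, with $O(\Lambda)$ time per operation [2];
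- lists with $O(1)$-time order queries and amortized updates [7].

The next lemma is a weaker form of a result of [13], with deletions included. It is proved in Appendix A.

**Lemma 1.** *A list and a family of subsets of it, of total size $M^{O(1)}$, can be kept in linear space so that the predecessor and successor of any list element in a given subset are found in $O(\Lambda)$ time. Inserting next to a given element, deleting an element that is in no subset, and changing a membership take $O(\Lambda)$ amortized time.*

## 3 Context encoding

### 3.1 Anchors and words

Let $\tau_k=32^k$, and let $K=O(\log M)$ be least with $\tau_K\ge M+130$. We regard a position $p$ as the boundary between $X[p-1]$ and $X[p]$. For every bi-infinite string $X$ and every level $k\le K$ we define:

- a set $S_k\subseteq\mathbb Z$ of *anchors*;
- for every $p$, a *right word* $r_k(p)$, which is a prefix of $X[p]X[p+1]\cdots$;
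- for every $p$, a *left word* $l_k(p)$, which is a prefix of $X[p-1]X[p-2]\cdots$.

The *context* of $p$ is $c_k(p)=(k,l_k(p),r_k(p))$. Each context has an integer *priority*, the same in all strings, which is chosen in Section 3.2. A superscript names the string when necessary. Statements about the right side have mirror images, which we use without comment. A *gap* of a set $S$ is a pair $(a,b)$ of consecutive elements of $S\cup\{\pm\infty\}$, and its length is $b-a$.

At level 0 we take $S_0=\mathbb Z$, and all words have length 64.

An anchor $p\in S_k$ is *repeated* if its context also occurs at an anchor in $[p-\tau_k,p)$ and at an anchor in $(p,p+\tau_k]$. We obtain $S_{k+1}$ in two steps.

1. Remove the repeated anchors from $S_k$, and call the result $S'_k$.
2. Remove each $p\in S'_k$ such that both $[p-\tau_k,p)$ and $(p,p+\tau_k]$ contain an element of $S'_k$ of strictly smaller priority.

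A *run of level $k$* is a gap of $S'_k$ that is longer than $\tau_{k+1}$ and has an element of $S_k$ in its interior.

A gap of $S_k$ or $S'_k$ longer than $\tau_k$ is also a gap of $S_{k+1}$, because neither step can remove its ends. Thus a run of level $j$ and length greater than $\tau_k$, with $k>j$, is a gap of both $S_k$ and $S_{k+1}$.

**Lemma 2.** *The following hold at every level $k$.*

- **(A)** *Whether $p\in S_k$ depends only on $X[p-4\tau_k..p+4\tau_k)$.*
- **(B)** *Every gap of $S_k$ longer than $\tau_k$ is a run of some level $j<k$.*
- **(C)** *We have $64\tau_k\le|r_k(p)|\le96\tau_k$. If the suffix of a string $X'$ at $p'$ begins with $r_k^X(p)$, then $r_k^{X'}(p')=r_k^X(p)$.*

Lemmas 2–4 and the definition of words proceed by one induction on the level. Lemma 3 for level $j$ uses Lemma 2 up to level $j$ only.

**Lemma 3.** *Let $(a,b)$ be a run of level $j$. On $[a-63\tau_j,b+63\tau_j)$, the string $X$ agrees with a bi-infinite string $Y$ of shortest period $\pi\le\tau_j$. Let $\beta$ be the first position after $b$ where $X$ and $Y$ differ, with $\beta=\infty$ if $b=\infty$.*

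1. *We have $\pi>\tau_j/32$, so $Y$ determines $j$.*
2. *The sets $S_j^X$ and $S_j^Y$ coincide on $[a-\pi,b+\pi]$, and $c_j^X=c_j^Y$ at the anchors in $[a,b]$.*
3. *We have $b=\varphi(\beta)$, where $\varphi(u)=\min\{x\in S_j^Y: x+\pi+|r_j^Y(x)|>u\}$. The function $\varphi$ is nondecreasing, and $u-97\tau_j<\varphi(u)\le u-64\tau_j$ for finite $u$.*
4. *If $b<\infty$, the words $r_j(b+\pi)$ and $r_j(b)$ first differ at offset $\beta-b-\pi$, where they have the letters $X[\beta]$ and $Y[\beta]$ respectively.*

*Proof.* Write $\tau=\tau_j$. All anchors inside $(a,b)$ are repeated, so consecutive anchors in $[a,b]$ are at most $\tau$ apart. For a repeated $x$, the string $X[x-64\tau..x+64\tau)$ has a period at most $\tau$. Fact 1 glues these windows together and gives $Y$.

Suppose $j\ge1$ and $\pi\le\tau_{j-1}$. By (A) and (C), any $x\in S_j\cap(a,b)$ would then be repeated at level $j-1$, a contradiction. This proves 1. The first half of 2 follows from (A).

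Let $[\alpha,\beta)$ be the maximal interval around the run on which $X$ and $Y$ agree. We claim that an anchor $x\in[a,b]$ is repeated if and only if
$$\alpha\le x-\pi-|l_j^Y(x)|\quad\text{and}\quad x+\pi+|r_j^Y(x)|\le\beta.\tag{$*$}$$
If $(*)$ holds, then $x-\pi$, $x$ and $x+\pi$ have equal contexts by (C). Conversely, let $c_j(x)=c_j(x+d)$ with $0<d\le\tau$. The substring covered by these two contexts has period $d$ and contains $Y[x-63\tau..x+63\tau)$. So $\pi$ divides $d$, and the whole substring agrees with $Y$. By (C) we get $r_j^X(x)=r_j^Y(x)$ and the second inequality. The first is symmetric.

By $(*)$ and (C), the anchors inside the run have the same contexts as in $Y$. Let $b$ be finite. The anchor $b-\pi$ is repeated, and $(*)$ for it shows that $c_j^X(b)=c_j^Y(b)$. The end $a$ is symmetric, so 2 holds.

It also follows that $b$ satisfies the first inequality of $(*)$. Since $b$ is not repeated, it violates the second. Every $x<b$ in $S_j^Y$ satisfies the second inequality, because its translate in $[b-\pi,b)$ does. Hence $b=\varphi(\beta)$. The bounds on $\varphi(u)$ follow from the defining inequality at $\varphi(u)$ and its failure at $\varphi(u)-\pi$.

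Finally, $r_j(b)=r_j^Y(b+\pi)$, and this word extends past $\beta$ when placed at $b+\pi$. The word $r_j^X(b+\pi)$ extends past $\beta$ too, since otherwise (C) would make the two equal. This proves 4. ∎

We call $\beta$ the *break* at $b$. The *sign* at $b$ is negative if $X[\beta]<Y[\beta]$ and positive otherwise.

**Words of level $k+1$.** Let $\tau=\tau_k$, $D=64\tau_{k+1}$ and $Q=p+D$. We walk to the right from $x_0=p$ and write a sequence called the *key*. At $x_i$, write $r_k(x_i)$, and stop if $x_i\ge Q$. Otherwise let $b$ be the first element of $S_k\cup\{\infty\}$ that is at least $x_i+4\tau$.

- If $b\le x_i+6\tau$, continue with $x_{i+1}=b$.
- Otherwise, by (B), the interval $[x_i+4\tau,x_i+6\tau]$ lies in a run of level $j<k$ that ends at $b$.
  - If $b<Q$, write the integer *token* $b-p$ for a negative sign, or $2D-(b-p)$ for a positive sign. Continue with $x_{i+1}=b$.
  - If $b\ge Q$, write the token $D$ and stop. We call this a *cut*, and put $\beta_0=\min\{u:\varphi(u)\ge Q\}$.

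Then $r_{k+1}(p)=X[p..e)$, where $e$ is the largest of the numbers $x_i+|r_k(x_i)|$ and, after a cut, $\beta_0$.

Since $97\tau_j<4\tau$, Lemma 3 gives $Q\le e\le Q+102\tau$. This is within the length bounds of (C). A key contains at most 513 words. The key of a level-0 word is its sequence of letters.

**Lemma 4.** *Take two right words of level $k+1$, possibly from different strings. If their keys are equal, the words are equal. Otherwise the keys first differ in two entries of the same kind, the words have a mismatch inside both of them, and the words are ordered lexicographically as those entries are.*

*Proof.* Align the two strings $X,X'$ at $p$. By (A), the word $r_k(x_i)$ determines which of the two cases of the walk applies. In the first case it determines $b$. In the second it determines $Y$, and so $\varphi$. Therefore, as long as the keys agree, the walks visit the same $x_i$, the strings agree on $[p,x_i)$, and the next entries have the same kind. If the keys agree throughout, the ends $e$ coincide and the strings agree up to $e$.

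If the first differing entries are words, (C) gives a mismatch inside both. It is the first mismatch of the two strings after $p$.

If they are tokens, both strings follow the same $Y$ up to their breaks, say $\beta\le\beta'$. The token of $X$ is not a cut, since otherwise both would be. The position $\beta$ lies inside the word of $X$, because $\beta<b+4\tau$. It lies inside the word of $X'$ too: either $\beta'$ does, or $X'$ has a cut and $\beta<\beta_0$.

If $\beta=\beta'$, then $b=b'$, so the signs differ, and the string with the negative sign is smaller. If $\beta<\beta'$, then $b\le b'$, and $X$ is smaller exactly when its sign is negative. In both cases the first mismatch is at $\beta$, and the order agrees with that of the tokens. ∎

*Proof of Lemma 2.* Level 0 is clear. Membership of $p$ in $S_{k+1}$ depends on the anchors and contexts within distance $2\tau_k$. So it depends on the letters within distance $98\tau_k\le4\tau_{k+1}$, which gives (A).

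Suppose a gap of $S_{k+1}$ contains elements of $S'_k$, and take one of minimum priority. The two anchors that caused its removal are not inside the gap, so the gap has length at most $2\tau_k$. A gap longer than $\tau_{k+1}$ is therefore a gap of $S'_k$. It is either a run of level $k$ or a gap of $S_k$, and (B) follows by induction.

Lemma 4 shows that no word is a proper prefix of another. This gives (C). ∎

### 3.2 Properties of context encodings

**Sparsity.** Fix a prime $q=M^{O(1)}$ larger than $M^5$ and than the number of letters. For each level $k$, choose independent random multivariate polynomials $g_k,g'_k$ of total degree at most 2 over $\mathbb Z_q$. The values of such a polynomial are uniform and 3-wise independent.

The *name* of a level-$k$ word is $g_k$ applied to its key, with words replaced by their names and with zero padding. The priority of a level-$k$ context is $g'_k$ applied to the names of its two words. Both take $O(1)$ time to compute. Names affect only the priorities, so collisions never cause errors.

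**Lemma 5.** *Let $X$ be a fixed string that is constant on each side of an interval of length $O(M)$. Every interval of $\tau_k$ positions contains $O(1)$ elements of $S_k$ in expectation.*

*Proof.* The string has $O(M)$ distinct words per level, and the keys of level $k$ do not depend on $g_k$. Going level by level, two distinct words of the same level and direction receive equal names with total probability $O(KM^2/q)\le1/\tau_K$. Condition on all choices that determine $S'_k$ and the names of level $k$, and assume there is no such collision. Distinct level-$k$ contexts then have 3-wise independent priorities.

Given that one context has priority $u>0$, Chebyshev's inequality bounds by $q/(du)$ the probability that none of $d$ other contexts has a smaller priority. Averaging over $u$ gives $O(\log(d+1)/d)$.

Let $p_1<\dots<p_s$ be the elements of $S'_k$ in an interval of $\tau_k$ positions. No context occurs three times among them, since the middle occurrence would be repeated. If $p_i$ survives step 2, it has minimum priority among $p_1,\dots,p_i$ or among $p_i,\dots,p_s$. The expected number of survivors is thus $O(\sum_{i\le s}\log(i+1)/i)=O(\sqrt s)$.

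Let $\mu_k$ be the largest expectation in the statement. Jensen's inequality gives $\mu_{k+1}\le32(C\sqrt{\mu_k}+1)$ for a constant $C$. Since $\mu_0=1$, the sequence is bounded. ∎

**The dictionary of words.** We store the left and right words of all anchors of the text. Every word in the key of a stored word is then stored too. Words are reference-counted and are accessed through handles.

**Lemma 6.** *The words can be stored in $O(1)$ space each, with the following properties.*

1. *A stored word is found from its key in $O(1)$ time.*
2. *The right words of level $k$ appear in lexicographic order in a list $\mathcal R_k$, each as a pair of markers. The left words appear likewise in a list $\mathcal L_k$. Insertions and deletions take $O(\Lambda)$ expected amortized time.*
3. *The place that an unstored word would take in its list is found in $O(\Lambda)$ time, given its key and the places of its entries. This does not modify the dictionary.*
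4. *Two level-$k$ words, stored or given by keys, are compared in $O(k+1)$ time. If the breaks of their tokens are known at all levels, their longest common prefix is found in the same time.*

*Proof.* Keep the keys of each level and direction in a trie of constant depth, with hashed edges. Every trie node has an opening and a closing marker in the list, in depth-first order. By Lemma 4 this sorts the words.

The edge labels below a node are either integers or words of the previous level. Keep them in an integer predecessor structure or as a subset of the previous list (Lemma 1), respectively. To place a key, descend until an edge is missing and find the predecessor of its label. The place is just after the closing marker of that child, or just after the opening marker of the node if there is no predecessor.

For 4, recurse on the first differing entries. Two different tokens give a mismatch at the smaller break, by the proof of Lemma 4. ∎

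Other elements may be put into these lists without affecting the lemma.

**The context graph.** The text is represented by a DAG. Its nodes are a root, the distinct contexts of the anchors, and a *period node* $\langle c_j(a)\rangle$ for each finite run $(a,b)$ of level $j$. Nodes with equal labels are identified. The edges are as follows.

- The root has an edge with offset $p$ to $c_K(p)$ for each $p\in S_K$.
- Let $(p,p')$ be a gap of $S_{k+1}$ with $p$ finite. If $p'-p\le\tau_{k+1}$, then $c_{k+1}(p)$ has an edge with offset $x-p$ to $c_k(x)$ for each $x\in S_k\cap[p,p')$. Otherwise it has this edge only for $x=p$.
- If $(p,p')$ is also a gap of $S_k$ and $\tau_k<p'-p\le\tau_{k+1}$, it is a run of some level $j<k$. Then $c_{k+1}(p)$ also has a *run edge* of length $p'-p$ to $\langle c_j(p)\rangle$.
- For a run of period $\pi$, the node $\langle c_j(a)\rangle$ has an edge with offset $x-a$ to $c_j(x)$ for each $x\in S_j\cap(a,a+\pi]$.

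By (A), (C) and Lemma 3, the label of a node determines its outgoing edges. A run edge of length $\ell$ followed by an edge of offset $o$ *unrolls* into the offsets $o,o+\pi,o+2\pi,\dots$ below $\ell$. There are at least two of them, as $\ell>32\pi$.

All anchors of positive level lie within distance 65 of $T$. The two infinite gaps are runs of level 0. Their interior anchors have the all-$\#$ context, which we keep permanently, and we ignore these anchors. Every other anchor of level $k<K$ either is covered by the second rule or lies inside a finite run of level $k$, and each finite run has exactly one run edge. Hence:

**Fact 2.** *The unrolled paths from the root to a context correspond bijectively to the anchors with that context. The position of the anchor is the sum of the offsets on the path.*

Each node lists its incoming edges. A period node keeps them sorted by length, using an integer predecessor structure.

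Call level $k$ *low* if $\tau_k\le\log^8M$, and *high* otherwise. With $c_k(p)$ we store the following data, all determined by the context:

- the distance to the previous element of $S_k$, if it is at most $32\tau_k$;
- for each adjacent gap longer than $\tau_k$, the sign at $p$ and, on low levels, the distance to the break;
- if the gap to the right of $p$ is a finite run longer than $\tau_k$, its period node.

**Space requirement.**

**Lemma 7.** *The graph and the words of its contexts take $O(\Delta+\log M)$ space in expectation.*

*Proof.* Fix $k$ and put $\ell=96\tau_k$. Call $p$ *fresh* if $X[p-\ell..p+\ell)$ contains a letter of $T$ and is the leftmost occurrence of that string. By (A) and (C), every level-$k$ context other than the all-$\#$ one occurs at a fresh anchor.

Cut $\mathbb Z$ into cells $[c,c+\ell)$. If a cell contains a fresh position, then the $\ell$ substrings of length $4\ell$ starting in $[c-2\ell,c-\ell)$ are all leftmost occurrences. There are at most $4\ell\delta+8\ell+1$ distinct substrings of that length, so $O(\delta)$ cells contain a fresh position. Counting positions and strings as well, the number of such cells is
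$$O\big(\min\{\delta,\;N/\ell+1,\;(\sigma+1)^{2\ell}\}\big).$$

These cells do not depend on the random choices. Charge each period node $\langle c_j(a)\rangle$ and its outgoing edges to $c_{j+1}(a)$. The level-$k$ contexts, and the edges charged to them, are then bounded in number by the anchors of levels $k$ and $k-1$ in these cells and the adjacent cells. By Lemma 5 this is $O(1)$ per cell in expectation. The root has $O(1)$ expected edges.

The levels with $(\sigma+1)^{2\ell}\le\delta$ contribute $O(\delta)$ in total. The levels with $\ell\ge N/\delta$ contribute $O(\delta+K)$. The remaining $O(\log(2+N/(\delta\max\{1,\log_\sigma\delta\})))$ levels contribute $O(\delta)$ each. This is $O(\Delta)$: if $\delta\ge\sqrt N$ then $\log\delta=\Theta(\log N)$, and otherwise $\Delta=\Omega(\delta\log N)$. ∎

**Update.** The *view* around a position $y$ lists, for every $k$, the anchors of $S_k$ within distance $192\tau_{k+1}$ of $y$, with their contexts.

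**Lemma 8.** *A view is computed in $O(\log M)$ expected time. In particular, so is any letter of $T$.*

*Proof.* Go down from the root. A level-$k$ anchor in the window is usually a child of a level-$(k+1)$ anchor in the larger window above. The only exceptions lie in a run of level $k$ that meets the window.

If such a run is finite, its run edge leaves an anchor of some level $i>k$, and its length is at most $\tau_i$. That anchor is therefore in the level-$i$ window, and we have already seen the edge. We record each run edge when we see it, and on reaching its level we unroll only the part inside the window. The infinite runs are filled in directly.

The work is linear in the number of anchors within distance $O(\tau_k)$ of $y$, summed over $k$. Lemma 5 completes the proof. ∎

**Lemma 9.** *An update of Theorem 1 is applied to the graph and the dictionary in $O(\Lambda\log M)$ expected amortized time. Every new level-$k$ context occurs within distance $96\tau_k$ of one of $O(1)$ positions that depend only on the update. So $O(1)$ contexts are created per level in expectation.*

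*Proof.* The new bi-infinite string consists of $O(1)$ pieces, each a new letter or a substring of the old string. Call the boundaries between pieces *junctions*, including the two ends of the new text. Compute the old views around the ends of the pieces. At distance more than $96\tau_k$ from all junctions, the level-$k$ anchors and contexts are those of the source piece, by (A) and (C).

We compute the new views around the junctions from the bottom up. Level 0 is read from the letters. Given level $k$, step 1 is a scan with a hash table, and step 2 is a computation of nearest smaller values. Both take linear time, and they give $S_{k+1}$ within distance $128\tau_{k+1}$ of the junctions.

For each anchor of $S_{k+1}$ within distance $96\tau_{k+1}$ we perform both walks. They stay inside the level-$k$ view and take $O(1)$ time after a linear scan that sets the pointers for their steps. We look up or insert the two words and the context, with its edges and data.

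The data of a long gap are inherited from level $k$, unless the gap is a run of level $k$. In that case $\pi$ is the distance to the nearest anchor with the same context. The sign comes from Lemma 3(4) by an order query, and on low levels the break comes from Lemma 6(4). We also create the period node of a finite run if it is missing, which can happen only if $c_{k+1}(a)$ is new. The rest of the level-$(k+1)$ view is copied from the old views.

By Lemma 5, each level takes $O(\Lambda)$ expected time. Finally we install the new root, delete the old one, and repeatedly remove unreferenced nodes and words. Each removal is charged to the corresponding creation. ∎

## 4 Dynamic Compressed Index

The index adds two components to the encoding. The first finds the contexts that match a split of the pattern. The second turns a context into text positions.

### 4.1 Range Reporting on Contexts

Let $U,V$ be strings of length at most $32\tau_k$. A stored right word of level $k$ begins with $V$ exactly when it lies between a word beginning with $V\bot$ and a word beginning with $V\top$. The same holds for left words and $U$. A *range query* consists of $|U|$ and the places of four such words. It asks for the contexts $(k,l,r)$ in which $l$ begins with $U$ and $r$ begins with $V$.

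**Lemma 10.** *The contexts of level $k$ can be kept in linear space so that an insertion or deletion takes $O(t\Lambda\log M/(k+1))$ expected amortized time. A range query with $n'$ answers takes $O(\tau_k^{3/4}+(n'+1)\sqrt{\log M})$ time.*

The proof is in Appendix B.

### 4.2 From Contexts to Positions

**Lemma 11.** *With linear extra space and $O(t\log M)$ extra expected amortized time per update, the anchors with a given context can be listed in $O(\log M/\log\log M)$ time each.*

*Proof.* Group the levels into *bands* of $\lfloor\log_{32}t\rfloor=\Theta(\log\log M)$ consecutive levels. A context is *plain* if it has exactly one incoming edge and this edge comes from a context in the same band. A plain context stores its nearest non-plain ancestor and the total offset to it.

We enumerate the paths of Fact 2 upwards, skipping plain contexts. Every visited context either has at least two unrolled incoming edges, or has a single edge that leaves the band. There are fewer visits of the first kind than outputs. There are $O(\log M/\log\log M)$ visits of the second kind on each path.

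When an edge into a context $u$ is added or removed, we recompute the pointers of $u$ and of its plain descendants in the band. Consider the edges created into level $k$ by one update. Their total cost is bounded by the number of anchors, on level $k$ and the lower levels of its band, within distance $O(\tau_k)$ of the junctions. By Lemma 5 this is $O(t)$ in expectation. The subgraph below an edge is determined by the label of its target, so the same bound pays for the later removal of the edge. ∎

### 4.3 Searching for a Pattern

**Lemma 12.** *All occurrences of a pattern $P$ of length $m\le N$ are found in expected $O(m+(occ+1)\log M/\log\log M)$ time, without modifying the index.*

*Proof.* Let $k$ be least with $m\le32\tau_k$. Thus $k=0$ or $m>\tau_k$. An occurrence at $s$ is *anchored* if $S_k$ meets $[s,s+m)$.

*Parsing.* Let $P^-$ and $P^+$ have $P$ at positions $[0,m)$, padded with $\bot$ and with $\top$ respectively. Compute their anchors and words up to level $k$, bottom-up as in Lemma 9, omitting the interiors of the infinite runs. Unstored words go into a private table together with their places (Lemma 6(3)). Signs are computed by Lemma 6(4).

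Suppose a level-$i$ anchor $x$ with $96\tau_i\le x\le m-96\tau_i$ has an unstored word. Then $P$ does not occur, by (A) and (C), and we stop. So only $O(1)$ expected words per level are unstored. There are $O(m/\tau_i+1)$ expected anchors and runs of level $i$. Parsing therefore takes $O(m+k^2+(k+1)\Lambda)$ expected time.

*Anchored occurrences.* Call $x\in[0,m)$ a *candidate* if $x\in S_i^{P^-}$ for every $i\le k$ with $4\tau_i\le\min\{x,m-x\}$. If $P$ occurs at $s$ and $s+x\in S_k$, then $x$ is a candidate by (A). The candidates with $4\tau_i\le\min\{x,m-x\}<4\tau_{i+1}$ are level-$i$ anchors in two intervals of length $O(\tau_i)$. So there are $O(k+1)$ candidates in expectation.

For each candidate $x$, compute $l_i(x)$ and $r_i(x)$ in $P^-$ and $P^+$ for $i=0,\dots,k$. Each walk needs the word of the previous level at $x$, one binary search among the anchors, and words already computed at anchors. This takes $O((k+1)(k+\Lambda))$ time. It yields the range query in which $U$ is the reverse of $P[0..x)$ and $V=P[x..m)$.

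Keep a reported context only if its distance to the previous anchor exceeds $x$. List its anchors $p$ by Lemma 11 and output $p-x$. Each anchored occurrence is output exactly once, through its first anchor.

Every reported pair of a context and a candidate, kept or not, accounts for a different pair of an occurrence and a level-$k$ anchor in it. By Lemma 5 there are $O(occ)$ such pairs in expectation. Apart from $O(\log M/\log\log M)$ per occurrence, the expected time so far is
$$O\Big(m+(k+1)\big((k+1)(k+\Lambda)+\tau_k^{3/4}+\sqrt{\log M}\big)\Big)=O\Big(m+\frac{\log M}{\log\log M}\Big).$$

*Other occurrences.* These exist only if $k\ge1$. By (B), they are exactly the occurrences with $a<s$ and $s+m\le b$ for a finite run $(a,b)$ of some level $j<k$. By Fact 1, the period $\pi$ of that run is the shortest period of $P$. We compute $\pi$ in $O(m)$ time, and Lemma 3(1) gives $j$. If $j\ge k$, we are done.

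Let $Y$ be the periodic extension of $P$. Parse $Y[-100\tau_j..100\tau_j)$ up to level $j$ as above. If a run with this periodic string exists, then all words at anchors of $Y$ up to level $j$ are stored, by Lemma 3. So the parse stops early only if there is nothing to report. Otherwise it yields the contexts $c_j^Y(x)$ for $x\in S_j^Y\cap[0,\pi)$, which are distinct.

For each such $x$, scan the run edges into $\langle c_j^Y(x)\rangle$ by decreasing length $\ell$, as long as $\ell\ge\pi-x+m$. For each edge, list the anchors $a$ of its source by Lemma 11. Output $s=a+\pi-x,\ a+2\pi-x,\dots$ while $s+m\le a+\ell$. Every edge scanned, except the last for each $x$, produces output, and every remaining occurrence is produced once. ∎

### 4.4 The Complete Index

*Proof of Theorem 1.* The space bound follows from Lemmas 7, 10 and 11, and the search time is Lemma 12. By Lemma 9, an update creates $O(1)$ expected contexts per level. We charge each of them for its insertion into, and later deletion from, the structure of Lemma 10. The expected amortized time is
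$$O\Big(\Lambda\log M+t\log M+\sum_{k\le K}\frac{t\Lambda\log M}{k+1}\Big)=O(\log^{1+\varepsilon}M).\qquad∎$$

*Proof of Corollary 1.* Whenever $N$ is about to exceed $M$ or has dropped below $M/4$, rebuild with $M=2N$. To do so, read the text letter by letter (Lemma 8) and append it to a new index. The cost is charged to the $\Omega(N)$ letters inserted or deleted since the previous rebuild.

The cell count in Lemma 7 is monotone in $\delta$ and $N$, so the prefixes of the text fit in the same space. Finally, $\log N=O(\Delta)$. ∎

## 5 Lower Bound

We apply the information-transfer method of Pătraşcu and Demaine [16] to $\kappa$ partial-sums instances that are queried simultaneously.

*Proof of Theorem 2.* Let $B=\max\{4,\lceil t_u/t_q\rceil\}$, and let $n=B^H$ be the largest power of $B$ not exceeding $M^{\gamma/4}$. Since $B$ is polylogarithmic, $\log n=\Theta(\log M)$.

*The operations.* The text consists of $\kappa$ copies of the block
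$$\mathtt a^{4n^2}\mathtt c_0\;\mathtt a^{4n^2}\mathtt c_1\cdots\mathtt a^{4n^2}\mathtt c_{n-1}\;\mathtt a^{4n^2}.$$
It has length at most $M$ and is built by $O(n+\kappa+\log M)$ insertions and copies. *Slot $i$* of a block is the stretch of $\mathtt a$'s before $\mathtt c_i$. Let $\mathrm{rev}_h$ reverse an $h$-digit number in base $B$.

There are $n$ rounds. In round $u$, put $i=\mathrm{rev}_H(u)$. For each block, choose an independent uniform $v\in\{1,\dots,n\}$. Delete $v$ letters from slot $i$ and $n+1-v$ letters from the end of the block. Then, for $e=uB,\dots,uB+B-1$, search for the letter with index $\lfloor\mathrm{rev}_{H+1}(e)/B\rfloor$.

The block lengths after each round are known in advance, and each slot shifts by at most $n^2$ within its block. So the deletion in slot $i$ can start at the original offset of that slot. The arguments of a round thus depend only on the values chosen in that round. A search for $\mathtt c_i$ has $\kappa$ answers. For each block, it reveals the sum of the values chosen so far for slots $0,\dots,i$.

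The total expected time is $O(n\kappa t_u+nB\kappa t_q)=O(nB\kappa t_q)$.

*Information transfer.* Build the complete $B$-ary tree over the rounds, and take a node whose children have $L$ rounds each. Divide the slots into $BL$ equal intervals. By digit reversal, the rounds of the node update one slot in each interval, always at the same offset. The $BL$ searches of any one child also hit each interval once, always at the same offset. So the updated and searched slots interleave.

Fix a child with $c\ge1$ left siblings. Condition on the random bits of the index and on all values chosen outside those siblings. The answers given during the child then determine, in each block, all but at most one of the $cL$ values chosen in the siblings. Their entropy is at least $\kappa(cL-1)\log n$.

Let $I$ be the number of memory cells that are read during the child and were last written during its left siblings. Their addresses and contents take $O((I+1)\log M)$ bits and suffice to simulate the child. Hence $\mathbb E[I]\ge\Omega(\kappa(cL-1))-1$.

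Once $L$ exceeds a constant, the sum over the children of the node is $\Omega(\kappa B^2L)$. Each height has $n/(BL)$ nodes. Each read is counted at most once, at the lowest common ancestor of its round and the round of the preceding write. The total expected time is therefore $\Omega(HnB\kappa)$.

It follows that $t_q=\Omega(H)=\Omega(\log M/\log B)$. ∎

## References

1. S. Alstrup, G. S. Brodal, T. Rauhe. Pattern matching in dynamic texts. SODA 2000.
2. A. Andersson, M. Thorup. Dynamic ordered sets with exponential search trees. J. ACM 54(3), 2007.
3. L. Arge, J. S. Vitter. Optimal external memory interval management. SIAM J. Comput. 32(6), 2003.
4. G. E. Blelloch. Space-efficient dynamic orthogonal point location, segment intersection, and range reporting. SODA 2008.
5. T. M. Chan, K. G. Larsen, M. Pătraşcu. Orthogonal range searching on the RAM, revisited. SoCG 2011.
6. F. Claude, G. Navarro. Self-indexed grammar-based compression. Fundam. Inform. 111(3), 2011.
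7. P. F. Dietz, D. D. Sleator. Two algorithms for maintaining order in a list. STOC 1987.
8. M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert, R. E. Tarjan. Dynamic perfect hashing: upper and lower bounds. SIAM J. Comput. 23(4), 1994.
9. P. Gawrychowski, A. Karczmarz, T. Kociumaka, J. Łącki, P. Sankowski. Optimal dynamic strings. arXiv:1511.02612.
10. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
11. T. Kociumaka, G. Navarro, N. Prezza. Toward a definitive compressibility measure for repetitive sequences. IEEE Trans. Inf. Theory 69(4), 2023.
12. T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. SIAM J. Comput. 53(5), 2024.
13. T. Kopelowitz. On-line indexing for general alphabets via predecessor queries on subsets of an ordered list. FOCS 2012.
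14. T. Nishimoto, T. I, S. Inenaga, H. Bannai, M. Takeda. Dynamic index, LZ factorization, and LCE queries in compressed space. arXiv:1504.06954.
15. T. Nishimoto, Y. Tabei. Dynamic grammar-compressed self-index in δ-optimal space. ESA 2026; arXiv:2604.24080.
16. M. Pătraşcu, E. D. Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput. 35(4), 2006.
17. S. C. Sahinalp, U. Vishkin. Efficient approximate and dynamic matching of patterns using a labeling paradigm. FOCS 1996.

## A Appendix: Proof of Lemma 1

Let $L=\lceil\log M\rceil$. Divide each subset into groups of at most $L^2$ consecutive elements. Each group is a balanced search tree that uses order queries. A full group is halved and an empty one is discarded.

Each boundary between groups is marked by a new list element, called a *flag*. Further flags halve any stretch of the list that reaches $L^2$ elements without a flag. Every element points to the preceding flag.

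The flags carry increasing $O(\log M)$-bit labels, maintained with $O(L)$ amortized relabelings per new flag [7]. Each subset keeps the labels of its own flags in an integer predecessor structure. A query goes from the element to its flag, from the label to a group, and then searches that group and its neighbors. This takes $O(\Lambda)$ time.

A new flag costs $O(L^2+L\Lambda)$ amortized time, and one is created per $\Omega(L^2)$ updates. Obsolete flags stay in the list. We rebuild the structure when the number of updates reaches half its size. ∎

## B Appendix: Proof of Lemma 10

A context $(k,l,r)$ is a *point*. Its $x$-coordinate is a new element between the markers of $l$ in $\mathcal L_k$. Its $y$-coordinate is a new element between the markers of $r$ in $\mathcal R_k$. A range query is then a rectangle. Put
$$(f,G)=\begin{cases}(t,\ \lceil\log^{16}M\rceil)&\text{on low levels},\\ (\lceil\tau_k^{1/8}\rceil,\ \lceil\log M\rceil)&\text{on high levels}.\end{cases}$$
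In both cases $G\ge\log M$, $\log G=O(\log f)$ and $\log f=\Omega(k+1)$.

We rebuild, by reinserting all points, when the number of updates reaches half the size at the previous rebuild. Let $n$ count the insertions since that rebuild began. Then $n$ is at most a constant times the current number of points plus one.

### B.1 Buckets, tiles and links

**Buckets.** The points are divided by $x$ into *buckets*, which store explicit pointers to them. A bucket that reaches $G$ points is halved, and a *separator* is put into $\mathcal L_k$ just before its median point. While there is only one bucket, its array is resized by doubling.

The buckets are the leaves of a weight-balanced B-tree [3]. A node of height $a\ge1$ is split when it has $2f^a$ buckets, into parts with at least $f^a/2$ buckets each. Degrees are $O(f)$, and the height $h$ satisfies $h\log f=O(\log M)$. Only $O(n/(f^aG))$ non-root nodes of height $a$ are ever created.

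For each height, the separators that begin a node form a subset of $\mathcal L_k$. So the node of a given height that contains a given list element is found in $O(\Lambda)$ time.

**Tiles.** A *scale* is a power $s$ of $t$ with $s\le h$. There are $O(1)$ scales. For each $0<a<h$ and each scale $s$ dividing $a$, there is a *layer* $(a,s)$. It divides the points of each node of height $a$ by $y$ into *tiles*.

A tile is an array of $f^sG$ slots, with its occupied slots chained together. A full tile is halved at its median. Tile boundaries are new elements of $\mathcal R_k$, and they form one subset per node and layer. The layer has $O(n/(f^sG))$ tiles, and so $O(n)$ slots. By convention, layer $(0,s)$ consists of the buckets, each being the only tile of its node.

**Links.** For $a>0$, layer $(a,s)$ is *linked* to $(a,st)$ if $st$ divides $a$, and to $(a-s,s)$ otherwise. Following links leads from any layer to the buckets in $O(t)$ steps.

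For each link, we keep a record of $O(1)$ words for every pair of tiles, one from each layer, that share a point. Each of the two tiles gives the record a local number below its capacity. Hash tables find the record from the pair of tiles, or from one tile and its local number.

For each incident link, the slot of a point stores the local number of the record and the slot number in the other tile. A link is thus crossed in either direction in $O(1)$ time. We can *decode* a slot, that is, recover its point, in $O(t)$ time.

**Space.** If $s$ is the larger scale of a link, the link uses $O(s\log f)$ bits per slot, including free lists. There are $O(h/s)$ such links. Over all scales, the slots take $O(nh\log f)=O(n\log M)$ bits.

Two partitions of a set into $i$ and $i'$ intervals have at most $i+i'$ intersecting pairs. A link within one height therefore has $O(n/G)$ records. For a link from $(a,s)$ to $(a-s,s)$, each node of height $a$ has $O(f^s)$ descendants of height $a-s$. The number of records is
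$$O\Big(\frac nG+f^s\cdot\frac n{f^sG}\Big)=O\Big(\frac nG\Big).$$
There are $O(h)=O(G)$ links, so the total space is $O(n)$ words.

**Updates.** A new point finds its tile in each of the $O(h)$ layers by Lemma 1, takes a free slot, and is linked. A deletion follows the links starting from the bucket.

Moving a point to another tile of the same layer changes $O(1)$ link entries. A full tile or bucket is decoded and halved by linear-time selection. When a node splits, its points are moved one by one into new tiles for the two parts.

A tile splits only after a constant fraction of its capacity has been inserted. The node splits at each height move $O(n)$ points in total. The amortized time is therefore $O(t\Lambda)$ per layer, and $O(ht\Lambda)=O(t\Lambda\log M/(k+1))$ in all.

### B.2 Queries on high levels

For each node of height $a\ge1$, keep the boundaries of its nonempty tiles in layer $(a,1)$ as a subset of $\mathcal R_k$.

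Scan the two buckets that contain the ends of the $x$-range. The rest of the range is a union of $O(fh)$ non-root nodes. In each of them, decode all nonempty tiles that meet the $y$-range. All but two of these tiles lie entirely inside the rectangle. Since $\tau_k>\log^8M$, the time is
$$O(fh\cdot fG\cdot t+n'(t+\Lambda))=O(\tau_k^{3/4}+n'\sqrt{\log M}).$$

### B.3 Queries on low levels

Here we cannot afford to visit $h$ nodes. We use instead that the $x$-range consists of the words with a given prefix.

**Separator words.** Each separator lies between the markers of a left word. We keep that word in the dictionary until the next rebuild, together with all words it refers to. This is $O(513^k)=O(\tau_k^2)=O(G)$ words per separator. Priorities are fixed functions of contexts, so Lemmas 4 and 6 remain valid for these words after they leave the text.

**Classes.** Let $v$ be a non-root node and let $Z$ be the word of one of its two bounding separators. For a point of $v$, write the length of the longest common prefix of its left word and $Z$ in base $t$. This length is at most $96\tau_k$, so it has $O(1)$ digits. It is computed in $O(\Lambda)$ time by Lemma 6(4).

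A *class* of $v$ is the set of points that share a given prefix of these digits, for a given separator. The set of all points of $v$ is also a class. Each point is in $O(1)$ classes of $v$. A condition "the common prefix with $Z$ has length at least $|U|$" describes a disjoint union of $O(t)$ classes.

In each tile of a layer $(a,1)$, including the buckets, every nonempty class has a balanced search tree ordered by $y$. Its pointers are slot numbers of $O(\log f)$ bits, and its comparisons use decoding. A search or an update in it takes $O(t\Lambda)$ time. For each class, the boundaries of the tiles in which it is nonempty form a subset of $\mathcal R_k$.

A tile has $O(\tau_k)$ classes, so the class records take $O(hn\tau_k/G)=O(n)$ words. The bounding separators of a node change only when it splits, and then its points are moved anyway. The bounds of Section B.1 are therefore preserved. The points of one class in a $y$-range can be reported in $O(t\Lambda)$ time per point, plus $O(t\Lambda)$.

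Each bucket also has an ordinary weight-balanced range tree of degree $O(t)$, with explicit pointers. Its height is constant because $G=t^{O(1)}$. It takes linear space, $O(\Lambda)$ amortized time per update, and $O(t\Lambda)$ time plus the output size per query.

**The query.** If both ends of the $x$-range lie in one bucket, use its range tree. Otherwise a binary search on the height finds, in $O(\Lambda)$ time, distinct siblings $v_1,v_2$ that contain the two ends. The $O(t)$ siblings between them lie entirely in the $x$-range.

The separator at the right end of $v_1$ lies in the $x$-range, so its word $Z$ begins with $U$. A point of $v_1$ is therefore in the $x$-range exactly when its left word shares a prefix of length at least $|U|$ with $Z$. The node $v_2$ is symmetric.

The $x$-range is thus a disjoint union of $O(t)$ classes, and the query takes
$$O(t^2\Lambda+n't\Lambda)=O((n'+1)\sqrt{\log M})$$
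time. ∎
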